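\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[A short proof of modified scattering and energy growth]{A short proof of modified scattering and Sobolev norm growth for a wave guide nonlinear Schr\"odinger equation}
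\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Xu's theorems on the equation
$$(i\partial_t+\partial_{xx}-|D_y|)U=|U|^2U$$
on $\R_x\times\T_y$: small solutions scatter to a resonant system of cubic Szeg\H{o} type, modified wave operators exist, and some solutions are unbounded in $L^2_xH^s_y$ for every $s>\frac12$. A single contraction argument, symmetric in the equation and its resonant system, gives global existence and both directions of the scattering theory. The unbounded solutions are obtained by superposing explicit rational solutions of the Szeg\H{o} equation. The proof needs less regularity than the original one, and no parity assumption.
\end{abstract}

\maketitle

\section{Introduction}
We study, for large positive times, the small solutions of the wave guide nonlinear Schr\"odinger equation
\begin{equation}\label{WS}
(i\partial_t+\cA)U=|U|^2U,\qquad \cA:=\partial_{xx}-|D_y|,\qquad (x,y)\in\R\times\T,
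\end{equation}
where $\T=\R/2\pi\Z$. This equation is Hamiltonian. Its mass and energy,
$$\int|U|^2\,dx\,dy\qquad\text{and}\qquad\int\Big(\tfrac12|\partial_xU|^2+\tfrac12\big||D_y|^{1/2}U\big|^2+\tfrac14|U|^4\Big)dx\,dy,$$
control the norm of $L^2_xH^{1/2}_y$, but no higher derivative in $y$. H.~Xu \cite{Xu} showed that small localized solutions follow a resonant system on the time scale $\ln t$. She deduced that all the norms $L^2_xH^s_y$ with $s>\frac12$ can be unbounded along a trajectory. We give a short and self-contained proof of these results, after recalling where they come from.

\subsection{Motivation}
\subsubsection{The nonlinear Schr\"odinger equation}
Small solutions of the cubic Schr\"odinger equation on the line behave like free waves with a logarithmic phase correction, see Ozawa \cite{Ozawa}, Hayashi--Naumkin \cite{HN} and Kato--Pusateri \cite{KP}. Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} found that on $\R\times\T^d$, $d\le4$, the phase correction is replaced by the flow of a resonant system. For $d\ge2$ this gave unbounded Sobolev trajectories, whose existence on tori is a question of Bourgain \cite{Bourgain}. Liu \cite{Liu} later studied the same spaces by wave packets.

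\subsubsection{The half wave equation}
G\'erard and Grellier \cite{GGHW} showed that the resonant dynamics of the cubic half wave equation on $\T$ is governed by the cubic Szeg\H{o} equation \cite{GG10},
\begin{equation}\label{Szego}
i\partial_\tau v=\Pi_+(|v|^2v),\qquad v=\Pi_+v,
\end{equation}
where $\Pi_+$ projects onto the non-negative Fourier modes. By means of an inverse spectral transform they proved the following.

\begin{theorem}[{\cite[Theorem 1]{GG17}}]\label{GG}
There exist a smooth solution $v$ of \eqref{Szego} and times $\tau_n\to+\infty$ such that $\tau_n^{-L}\|v(\tau_n)\|_{H^s}\to\infty$ for all $s>\frac12$ and all $L\ge0$.
\end{theorem}

Xu transferred this growth to \eqref{WS} by adapting the method of \cite{HPTV}. Chen \cite{Chen24} carried her construction of wave operators over to the plane, and has recently obtained unbounded solutions of the half wave equation on $\T$ itself \cite{Chen26}. Our main theorems do not use Theorem~\ref{GG}. It enters only in the refined rate of Corollary~\ref{rate}.

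\subsection{Main results}
Write $\widehat G_p(\xi)$ for the Fourier transform of $G$ at $(\xi,p)\in\R\times\Z$. The resonant system of \eqref{WS} is
\begin{equation}\label{RS}
i\partial_\tau G=\cR[G,G,G],\qquad
\widehat{\cR[F,G,H]}_p(\xi):=\sum_{\substack{q-r+s=p\\ |q|-|r|+|s|=|p|}}\widehat F_q(\xi)\overline{\widehat G_r(\xi)}\widehat H_s(\xi).
\end{equation}
We call a function \emph{odd} if it has only odd Fourier modes in $y$, that is, if $G(x,y+\pi)=-G(x,y)$. This is the standing assumption of \cite{Xu}. For odd data $G_0$, the system \eqref{RS} is a pair of Szeg\H{o} equations for each $\xi$. Precisely, with $\Pi_-:=\mathrm{Id}-\Pi_+$,
\begin{equation}\label{gauge}
\widehat G=\e^{-2i\tau m_-}v_++\e^{-2i\tau m_+}v_-,\qquad i\partial_\tau v_\pm=\Pi_\pm(|v_\pm|^2v_\pm),
\end{equation}
where $v_\pm(0)=\Pi_\pm\widehat G_0(\xi)$ and $m_\pm(\xi):=\sum_{\pm p>0}|\widehat G_{0,p}(\xi)|^2$.

Fix an integer $N\ge4$ and put $\delta:=\frac1{100}$. The spaces $S$ and $S^+$ of \cite{Xu}, and an intermediate space $\Sigma$, are defined by the norms
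\begin{gather*}
\|F\|_S:=\|F\|_{H^N_{x,y}}+\|xF\|_{L^2_{x,y}},\qquad \|F\|_\Sigma:=\|F\|_S+\|xF\|_S,\\
\|F\|_{S^+}:=\|F\|_\Sigma+\|(1-\partial_{xx})^4F\|_S.
\end{gather*}
The next two theorems apply in particular to data that are small in $S^+$.

\begin{theorem}\label{MS}
There is $\varepsilon=\varepsilon(N)>0$ with the following property. If $\|U_0\|_\Sigma\le\varepsilon$, then \eqref{WS} has a unique solution $U\in C([0,\infty);S)$ with $U(0)=U_0$, and \eqref{RS} has a solution $G\in C([0,\infty);S)$ such that
$$\|\e^{-it\cA}U(t)-G(\pi\ln t)\|_S\lesssim\|U_0\|_\Sigma^3\,t^{-\delta},\qquad t\ge1.$$
If $U_0$ is odd, so is $G$.
\end{theorem}

\begin{theorem}\label{MWO}
There is $\varepsilon=\varepsilon(N)>0$ with the following property. If $\|G_0\|_\Sigma\le\varepsilon$, then \eqref{RS} has a unique solution $G\in C([0,\infty);S)$ with $G(0)=G_0$, and \eqref{WS} has a solution $U\in C([0,\infty);S)$ such that $\|U(0)\|_S\lesssim\|G_0\|_\Sigma$ and
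$$\|\e^{-it\cA}U(t)-G(\pi\ln t)\|_S\lesssim\|G_0\|_\Sigma^3\,t^{-\delta},\qquad t\ge1.$$
If $G_0$ is odd, so is $U$.
\end{theorem}

\begin{theorem}\label{Growth}
For every $\varepsilon>0$ there is an odd $U_0\in S^+$ with $\|U_0\|_{S^+}\le\varepsilon$ whose solution to \eqref{WS} is global and satisfies
$$\limsup_{t\to+\infty}\|U(t)\|_{L^2_xH^s_y}=\infty\qquad\text{for all }s>\tfrac12.$$
\end{theorem}

\begin{remark}\label{formulation}
These are Theorems 1.3--1.5 of \cite{Xu}, where $N\ge13$ and the data are odd and small in $S^+$. Our formulation differs in two respects from the displays in the introduction of that paper, and follows its body instead.

\noindent{\bf 1.} The operator $\cR$ is the full resonant sum of \cite[Section 3]{Xu}. The decoupled system in the introduction of \cite{Xu} omits the explicit phases in \eqref{gauge}.

\noindent{\bf 2.} The $S$ norm is applied to the profiles, as in \cite[Theorem 5.1]{Xu} and \cite{Chen24}, and not to $U-\e^{it\cA}G$. This affects only the weighted part of the norm.

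\noindent The appendix shows by an example that both points are necessary.
\end{remark}

The proof in \cite{Xu} decomposes the non-linearity dyadically, and uses bilinear Strichartz estimates, a multiplier bound, a transfer lemma from $L^2$ to $S$ and $S^+$, Peller's theorem and Theorem~\ref{GG}. It treats the two directions of scattering by different arguments. We replace all of this by three observations.
\begin{enumerate}
\item The non-linearity is exactly conjugate, up to the factor $\pi/t$, to a form which is periodic in time and has mean $\cR$. Young's inequality and one integration by parts then compare the two equations.
\item Both equations obey the same trilinear bound in one time-dependent norm. Hence one contraction turns a solution of either equation into a solution of the other. On $[1,T]$ it gives the a priori bound, and on $[1,\infty)$ it gives both Theorem~\ref{MS} and Theorem~\ref{MWO}.
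\item Different frequencies $\xi$ evolve independently under \eqref{RS}. So one Schwartz datum can carry infinitely many \emph{bounded} Szeg\H{o} orbits with larger and larger excursions.
\end{enumerate}
Several ingredients are borrowed, although we prove them again. The factorization of the free flow is used as in \cite{HN}, and the kernel formula comes from \cite{KP}. The time-dependent norm is a variant of the norm $\widetilde Z_t$ of \cite{Xu}, which follows \cite{HPTV}; a similar algebra norm is used in \cite{Chen26}. Contraction from infinity is the usual way to build wave operators, and the resonant dynamics is also solved from a final state in \cite{KLYY}, for Hartree--Fock equations. The resonant set, the Lax pair, its use to bound the Wiener norm, and the rational solutions are due to G\'erard and Grellier \cite{GG10,GG12,GGHW,GG17}. Xu \cite{Xu14} observed that the Lax pair of the shifted Hankel operator survives a perturbation of the zero mode. This is what lets us drop the parity assumption.

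\subsection{Organization of the paper}
Section 2 contains the factorization and the trilinear estimate. Section 3 compares the non-linearity with its resonant part. Section 4 treats the resonant system. The main theorems are proved in Section 5, and the appendix justifies Remark~\ref{formulation}.

\section{Preliminary}
\subsection{Notation}
As in \cite{HPTV}, we set
$$\widehat F(\xi,y):=\frac1{2\pi}\int_\R\e^{-ix\xi}F(x,y)\,dx,\qquad F_p(x):=\frac1{2\pi}\int_\T\e^{-ipy}F(x,y)\,dy.$$
Another normalization would only rescale the time $\tau$ in \eqref{RS}. We write $\la x\ra=(1+x^2)^{1/2}$. Our trilinear forms are antilinear in the second argument, and $\cT[F]$ stands for $\cT[F,F,F]$. Implicit constants depend only on $N$, and on the Sobolev index when one is present. Formulas are checked on Schwartz functions and extend by density.

We use the classical Moser inequality \cite[Chapter 13, \S3]{Taylor}: for an integer $m\ge0$ and functions of one variable in $\R$ or $\T$,
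\begin{equation}\label{Moser}
\|u^1\overline{u^2}u^3\|_{H^m}\lesssim\sum_{j=1}^3\|u^j\|_{H^m}\prod_{l\ne j}\|u^l\|_{L^\infty}.
\end{equation}
For functions of two variables, we apply it in one variable and take the $L^2$ norm in the other.

\subsection{The non-linearity}
A function $U$ solves \eqref{WS} if and only if its profile $F=\e^{-it\cA}U$ solves
\begin{equation}\label{P}
i\partial_tF=\cN^t[F],\qquad \cN^t[F,G,H]:=\e^{-it\cA}\big(\e^{it\cA}F\cdot\overline{\e^{it\cA}G}\cdot\e^{it\cA}H\big).
\end{equation}
A function $G$ solves \eqref{RS} if and only if $F(t)=G(\pi\ln t)$ solves
\begin{equation}\label{R}
i\partial_tF=\frac\pi t\,\cR[F],\qquad t\ge1.
\end{equation}
These two equations are linked by the form $\cQ^t$ defined by
\begin{equation}\label{Q}
\widehat{\cQ^t[F,G,H]}:=\e^{it|D_y|}\big(\e^{-it|D_y|}\widehat F\cdot\overline{\e^{-it|D_y|}\widehat G}\cdot\e^{-it|D_y|}\widehat H\big).
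\end{equation}
Its $p$-th mode is $\sum_{q-r+s=p}\e^{it\omega}\widehat F_q\overline{\widehat G_r}\widehat H_s$, where $\omega:=|p|-|q|+|r|-|s|$ is an integer. So $\cQ^t$ is $2\pi$-periodic in $t$, and
\begin{equation}\label{mean}
\cR=\frac1{2\pi}\int_0^{2\pi}\cQ^\theta\,d\theta.
\end{equation}
Let $M=M_t$ be the multiplication by $\e^{ix^2/4t}$. The formula for the Schr\"odinger kernel reads
\begin{equation}\label{free}
\e^{it\cA}F(x,y)=\Big(\frac\pi{it}\Big)^{1/2}\e^{ix^2/4t}\,\big(\e^{-it|D_y|}\widehat{MF}\big)\Big(\frac x{2t},y\Big).
\end{equation}
Substituting it in \eqref{P} gives the exact factorization
\begin{equation}\label{factor}
\cN^t[F,G,H]=\frac\pi t\,M^{-1}\cQ^t[MF,MG,MH].
\end{equation}
In the variable $x$, the form $\cQ^t$ is a convolution:
\begin{equation}\label{kernel}
\cQ^t[F,G,H]_p(x)=\frac1{4\pi^2}\sum_{q-r+s=p}\e^{it\omega}\iint F_q(x_1)\overline{G_r(x_2)}H_s(x_3)\,da\,db,
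\end{equation}
where $x_1=x-a$, $x_2=x-a-b$ and $x_3=x-b$. Since $x_1^2-x_2^2+x_3^2-x^2=-2ab$, the form $\frac t\pi\cN^t$ is given by \eqref{kernel} with the extra factor $\e^{-iab/2t}$ in the integral. As $x=x_1-x_2+x_3$, each of $\cT=\cN^t,\cQ^t,\cR$ satisfies the Leibniz rule
\begin{equation}\label{Leibniz}
D\cT[F,G,H]=\cT[DF,G,H]+\cT[F,DG,H]+\cT[F,G,DH]
\end{equation}
for $D\in\{\partial_x,\partial_y,ix\}$.

\subsection{Norms}
From now on we fix $k\in\{1,2\}$ and let
$$\|F\|_S:=\|F\|_{H^N}+\|x^kF\|_{L^2},\qquad\|F\|_\Sigma:=\|F\|_S+\|xF\|_S.$$
We prove Theorems~\ref{MS} and \ref{MWO} for both values of $k$. The case $k=2$ serves only to place the datum of Theorem~\ref{Growth} in $S^+$. We also set
$$\|F\|_Y:=\sum_p\|\la x\ra^{1/5}F_p\|_{L^1_x},\qquad \|F\|_Z:=\sup_\xi\sum_p|\widehat F_p(\xi)|,$$
and, for $t\ge1$,
$$\|F\|_{Z_t}:=\|F\|_Z+t^{-\delta}\|F\|_S.$$
Clearly
\begin{equation}\label{monotone}
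\|F\|_{Z_\sigma}\le\|F\|_{Z_t}\le(\sigma/t)^\delta\|F\|_{Z_\sigma},\qquad1\le t\le\sigma.
\end{equation}

\begin{lemma}\label{embeddings}
For $t\ge1$ and integers $m\ge0$,
\begin{align}
&\|F\|_Z\lesssim\sup_\xi\|\widehat F(\xi,\cdot)\|_{H^2(\T)}\lesssim\|F\|_S,\label{emb1}\\
&\|F\|_Y\lesssim\|\la x\ra^{3/4}\la D_y\ra F\|_{L^2}\lesssim\|F\|_S,\label{emb2}\\
&\|F\|_{Z_t}\simeq\|M_tF\|_Z+t^{-\delta}\|F\|_S,\label{emb3}\\
&\|xF\|_{H^m}\lesssim\|F\|_{H^{2m}}+\|x^2F\|_{L^2}.\label{emb4}
\end{align}
\end{lemma}

\begin{proof}
The first inequalities in \eqref{emb1} and \eqref{emb2} are Cauchy--Schwarz. For the second one in \eqref{emb1}, multiply $|\widehat F_p(\xi)|^2\le2\|\widehat F_p\|_{L^2}\|\partial_\xi\widehat F_p\|_{L^2}$ by $\la p\ra^4$, sum, and use $N\ge4$. For the second one in \eqref{emb2}, use $\la x\ra^{3/4}\la p\ra\le\la x\ra+\la p\ra^4$.

Since $|\e^{ix^2/4t}-1|\lesssim t^{-1/10}\la x\ra^{1/5}$, we have
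$$\|M_tF-F\|_Z\lesssim t^{-1/10}\|F\|_Y\lesssim t^{-\delta}\|F\|_S,$$
which gives \eqref{emb3}. Finally, let $f=\widehat F_p(\xi)$ and $w=(1+\xi^2+p^2)^{m/2}$. An integration by parts gives
$$\|w\partial_\xi f\|^2\lesssim\|\partial_\xi^2f\|\,\|w^2f\|+\|w\partial_\xi f\|\,\|wf\|$$
in $L^2(\R\times\Z)$, and \eqref{emb4} follows.
\end{proof}

In particular $\|F\|_{Z_t}\lesssim\|F\|_S$, and the norms $Z_1$ and $S$ are equivalent.

\begin{lemma}\label{trilinear}
Let $t\ge1$ and $\theta\in\R$, and let $\cT$ be one of $\cQ^\theta$, $\cR$, $t\cN^t$. Then
$$\|\cT[F^1,F^2,F^3]\|_{Z_t}\lesssim\|F^1\|_{Z_t}\|F^2\|_{Z_t}\|F^3\|_{Z_t}.$$
\end{lemma}

\begin{proof}
Put $\|F\|_{S_0}:=\|F\|_{L^2_xH^N_y}+\|x^kF\|_{L^2}$, so that $\|F\|_S\simeq\|F\|_{S_0}+\|\partial_x^NF\|_{L^2}$. We claim that
\begin{equation}\label{tame}
\|\cQ^\theta[F^1,F^2,F^3]\|_B\lesssim\sum_j\|F^j\|_B\prod_{l\ne j}\|F^l\|_Z,\qquad B\in\{Z,S_0,S\}.
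\end{equation}
For $B=Z$, this holds because $\ell^1(\Z)$ is a convolution algebra. Next, the functions $u^j=\e^{-i\theta|D_y|}\widehat{F^j}$ satisfy $\|u^j\|_{L^\infty}\le\|F^j\|_Z$. Applying \eqref{Moser} to the product in \eqref{Q}, once in $y$ with $m=N$ and once in $\xi$ with $m=k$, gives the case $B=S_0$. For $B=S$, it remains to put the factor $\xi^N$ on $u^1$. Now \eqref{tame} proves the lemma for $\cQ^\theta$, and by \eqref{mean} for $\cR$.

Write $\cN=\cN^t[F^1,F^2,F^3]$. The operator $M$ is an isometry of $S_0$, and $\|MF^j\|_Z\lesssim\|F^j\|_{Z_t}$ by \eqref{emb3}. So \eqref{factor} and \eqref{tame} give
$$\|M\cN\|_Z+t^{-\delta}\|\cN\|_{S_0}\lesssim t^{-1}\prod_j\|F^j\|_{Z_t}.$$
By \eqref{free}, $\|\e^{it\cA}F^j\|_{L^\infty}\lesssim t^{-1/2}\|F^j\|_{Z_t}$. Hence \eqref{Moser}, applied in $x$ to the product in \eqref{P}, gives the same bound for $t^{-\delta}\|\partial_x^N\cN\|_{L^2}$. We conclude by \eqref{emb3}.
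\end{proof}

The local theory is immediate. The space $S$ is an algebra. The group $\e^{it\cA}$ is strongly continuous on $S$, by the identity $x\e^{it\cA}=\e^{it\cA}(x-2it\partial_x)$ and, if $k=2$, by \eqref{emb4}. So on bounded time intervals $\cN^t$ is a bounded and strongly continuous family of trilinear forms on $S$. The form $\cR$ is bounded on $S$ by Lemma~\ref{trilinear}. By \eqref{Leibniz} with $D=ix$, the same statements hold on $\Sigma$.

Thus \eqref{P} and \eqref{R} are ordinary differential equations both in $S$ and in $\Sigma$. Solutions are unique, and continue as long as their norm stays bounded. A solution of \eqref{P} which is small in one of these spaces at $t=0$ or at $t=1$ exists on $[0,1]$, and its norm at most doubles there. All our forms preserve the closed subspace of odd functions.

\section{Structure of the non-linearity}
We now show that, along a small solution of either equation, the difference of the two vector fields is integrable in time. Below, $I$ is $[1,T]$ or $[1,\infty)$.

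\begin{proposition}\label{structure}
Let $F\in C(I;\Sigma)$ solve \eqref{P} or \eqref{R}, and assume
\begin{equation}\label{BA}
\|F(1)\|_\Sigma\le\eta,\qquad\sup_{t\in I}\|F(t)\|_{Z_t}\le\eta.
\end{equation}
If $\eta$ is small enough, depending only on $N$, then for all $t\le t'$ in $I$,
\begin{gather}
\|\partial_tF(t)\|_S\lesssim\eta^3t^{\delta-1},\qquad\|F(t)\|_\Sigma\lesssim\eta\,t^{2\delta},\label{slow}\\
\Big\|\int_t^{t'}\Big(\cN^\sigma-\frac\pi\sigma\cR\Big)[F(\sigma)]\,d\sigma\Big\|_S\lesssim\eta^3t^{-2\delta}.\label{source}
\end{gather}
\end{proposition}

The proof is based on the splitting
\begin{equation}\label{split}
\cN^t-\frac\pi t\cR=\cE^t+\frac\pi t(\cQ^t-\cR),\qquad\cE^t:=\cN^t-\frac\pi t\cQ^t.
\end{equation}

\subsection{The dispersive remainder}
\begin{lemma}\label{remainder}
For $t\ge1$ we have $\|\cE^t[F]\|_S\lesssim t^{-11/10}\|F\|_\Sigma^3$.
\end{lemma}

\begin{proof}
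The form $\frac t\pi\cE^t$ is given by \eqref{kernel} with the extra factor $\e^{-iab/2t}-1$. Since $a=x_3-x_2$ and $b=x_1-x_2$,
$$|\e^{-iab/2t}-1|\lesssim t^{-1/10}|ab|^{1/10}\lesssim t^{-1/10}\big(\la x_1\ra\la x_2\ra\la x_3\ra\big)^{1/5}.$$
Young's inequality $L^2*L^1*L^1\subset L^2$ on $\R\times\Z$ therefore gives, for each $j\in\{1,2,3\}$,
\begin{equation}\label{Young}
\|\cE^t[F^1,F^2,F^3]\|_{L^2}\lesssim t^{-11/10}\|\la x\ra F^j\|_{L^2}\prod_{l\ne j}\|F^l\|_Y.
\end{equation}
With \eqref{emb2}, this bounds $\|\cE^t[F]\|_{L^2}$. It remains to bound $\|D^n\cE^t[F]\|_{L^2}$ for $(D,n)=(\partial_x,N)$, $(\partial_y,N)$ and $(ix,k)$.

By \eqref{Leibniz}, $D^n\cE^t[F]$ is a sum of terms $\cE^t[D^{n_1}F,D^{n_2}F,D^{n_3}F]$ with $n_1+n_2+n_3=n$. Use \eqref{Young} with $j$ such that $n_j$ is the largest. Then $\|\la x\ra D^{n_j}F\|_{L^2}\lesssim\|F\|_\Sigma$, and $n_l\le n/2$ for $l\ne j$. If $D$ is a derivative, then $n_l+1\le N$, and \eqref{emb2} gives
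$$\|D^{n_l}F\|_Y\lesssim\|\la x\ra\la D_y\ra D^{n_l}F\|_{L^2}\lesssim\|F\|_\Sigma.$$
If $D=ix$, then $n_l\le1$, and \eqref{emb2} gives $\|D^{n_l}F\|_Y\lesssim\|x^{n_l}F\|_S\le\|F\|_\Sigma$.
\end{proof}

\subsection{Proof of Proposition \ref{structure}}
The first bound in \eqref{slow} follows from Lemma~\ref{trilinear}. For the second, multiply the equation by $x$ and integrate it from $1$ to $t$. By \eqref{Leibniz}, \eqref{monotone} and Lemma~\ref{trilinear},
$$\|xF(t)\|_{Z_t}\le C\eta+C\eta^2\int_1^t\|xF(\sigma)\|_{Z_\sigma}\frac{d\sigma}\sigma.$$
If $C\eta^2\le\delta$, Gronwall's lemma gives $\|xF(t)\|_{Z_t}\lesssim\eta t^\delta$, and \eqref{slow} follows.

We turn to \eqref{source} and use \eqref{split}. By Lemma~\ref{remainder} and \eqref{slow}, the contribution of $\cE^\sigma$ is $O(\eta^3t^{6\delta-1/10})$. This suffices because $8\delta\le\frac1{10}$.

For the other term, let $\cP^\sigma:=\int_0^\sigma(\cQ^\theta-\cR)\,d\theta$. By \eqref{mean} this form is periodic in $\sigma$, so by Lemma~\ref{trilinear} it is bounded on $S$ uniformly in $\sigma$. Therefore, in $S$,
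$$\frac1\sigma(\cQ^\sigma-\cR)[F]=\frac d{d\sigma}\Big(\frac1\sigma\cP^\sigma[F]\Big)+O\big(\sigma^{-2}\|F\|_S^3+\sigma^{-1}\|F\|_S^2\|\partial_\sigma F\|_S\big).$$
Since $\|F(\sigma)\|_S\le\eta\sigma^\delta$ and \eqref{slow} holds, the integral over $[t,t']$ is $O(\eta^3t^{3\delta-1})$. \qed

\section{The Resonant System}
Let $G$ be a solution of \eqref{RS} with values in $S$, and fix $\xi$. By \eqref{emb1}, $u(\tau):=\widehat G(\tau,\xi,\cdot)$ is a $C^1$ curve in $H^2(\T)$. It solves an ordinary differential equation in that space, in which $\xi$ does not appear.

The resonance conditions are $q+s=p+r$ and $|q|+|s|=|p|+|r|$. Let $p\ge1$. If $r\ge0$, they force $q,s\ge0$. If $r<0$, the positive parts of $q,s$ add up to $p$ and their negative parts add up to $|r|$, so $\{q,s\}=\{p,r\}$. Hence
\begin{equation}\label{modes}
i\dot u_p=\sum_{\substack{q-r+s=p\\q,r,s\ge0}}u_q\overline{u_r}u_s+2m_-u_p\quad(p\ge1),\qquad m_\pm:=\sum_{\pm r>0}|u_r|^2.
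\end{equation}
The modes $p\le-1$ satisfy the mirror equation. If $u$ is odd, its zero mode vanishes, and $u_\pm=\Pi_\pm u$ solve
$$i\dot u_\pm=\Pi_\pm(|u_\pm|^2u_\pm)+2m_\mp u_\pm.$$
Then $m_\pm$ are constant, and \eqref{gauge} follows.

\subsection{The cubic Szeg\H{o} equation}
The following orbits were found in \cite{GG10}. We include a direct verification.

\begin{lemma}\label{explicit}
For $0<\alpha\le1$, equation \eqref{Szego} has a smooth global solution $v^\alpha$ with $v^\alpha(0)=\e^{iy}+\alpha$. There is a time $\tau_\alpha\simeq1/\alpha$ such that $\|v^\alpha(\tau_\alpha)\|_{H^s}\gtrsim\alpha^{1-2s}$ for every $s>\frac12$.
\end{lemma}

\begin{proof}
Solve the linear system
$$i\dot\lambda=\alpha\mu,\qquad i\dot\mu=\alpha\beta,\qquad\beta:=\lambda+\alpha\mu,\qquad(\lambda,\mu)(0)=(0,1).$$
Its matrix is real and symmetric. So the norms of $(\lambda,\mu)$ and of its derivative are conserved, as is the quadratic form of the matrix:
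\begin{equation}\label{invariants}
|\lambda|^2+|\mu|^2=1,\qquad|\beta|^2+|\mu|^2=1+\alpha^2,\qquad\bar\lambda\mu+\bar\mu\beta=\alpha.
\end{equation}
Explicitly, $\lambda=-i\frac\alpha\Omega\e^{-i\alpha^2\tau/2}\sin\Omega\tau$ with $\Omega=\frac\alpha2\sqrt{4+\alpha^2}$. In particular $|\lambda|<1$.

Put $z=\e^{iy}$, $f=z/(1-\lambda z)$ and $w=\beta+\mu^2f$. On the circle $\bar f=1/(z-\bar\lambda)$, so
$$\Pi_+(\bar fw^2)=\frac{w^2-w(\bar\lambda)^2}{z-\bar\lambda}.$$
Moreover,
$$w(\bar\lambda)=\beta+\frac{\mu^2\bar\lambda}{|\mu|^2},\qquad\frac{w-w(\bar\lambda)}{z-\bar\lambda}=\frac{\mu^2}{|\mu|^2}(1+\lambda f).$$
Using \eqref{invariants} to simplify the coefficients of $1$, $f$ and $f^2$, we obtain
\begin{align*}
\Pi_+(|w|^2w)&=\bar\beta(\beta+\mu^2f)^2+(1+\lambda f)\big(2|\mu|^2\beta+\mu^2\bar\lambda+|\mu|^2\mu^2f\big)\\
&=\big((1+\alpha^2)\beta+\alpha\mu\big)+\big(\mu^2+2\alpha\mu\beta\big)f+\alpha\mu^3f^2.
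\end{align*}
Since $\dot f=\dot\lambda f^2$, the last line equals $w+i\dot w$. So $v^\alpha:=\e^{-i\tau}w$ solves \eqref{Szego}, and $v^\alpha(0)=z+\alpha$.

For $n\ge1$ we have $|v^\alpha_n|^2=|\mu|^4(1-|\mu|^2)^{n-1}$. At $\tau_\alpha:=\pi/(2\Omega)$ we have $|\mu|^2=\alpha^2/(4+\alpha^2)$. Summing over $n\le|\mu|^{-2}$ gives $\|v^\alpha(\tau_\alpha)\|_{H^s}^2\gtrsim|\mu|^{2-4s}$.
\end{proof}

\subsection{A uniform bound for the resonant system}
\begin{proposition}\label{Wiener}
If $G\in C([0,\tau_1];S)$ solves \eqref{RS}, then $\|G(\tau)\|_Z\lesssim\|G(0)\|_S$, with a constant independent of $\tau$ and $\tau_1$.
\end{proposition}

\begin{proof}
By \eqref{emb1}, it suffices to show that $\sum_p|u_p(\tau)|\lesssim\|u(0)\|_{H^2}$. By \eqref{Q} and \eqref{mean}, the number $\sum_pi\dot u_p\overline{u_p}$ is the mean of $|\e^{-i\theta|D_y|}u|^4$ over $(\theta,y)$, and so is real. Thus $\|u\|_{L^2}$ is conserved, which bounds the zero mode. By symmetry we need only treat the modes $p\ge1$.

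Consider the Hankel and Toeplitz matrices on $\ell^2(\Z_{\ge0})$
$$\Gamma:=(u_{j+l+1})_{j,l\ge0},\qquad\Theta:=\big((|\Pi_+u|^2)_{j-l}\big)_{j,l\ge0}.$$
In the sum in \eqref{modes} with $p=j+l+1$, we have $q+s\ge j+l+1$. So $s>l$ or $q>j$. The terms with $s>l$ add up to $(\Theta\Gamma)_{jl}$, those with $q>j$ to $(\Gamma\Theta^{\top})_{jl}$, and those with both to $(\Gamma\Gamma^*\Gamma)_{jl}$. By inclusion--exclusion,
$$i\dot\Gamma=B_1\Gamma+\Gamma B_2,\qquad B_1:=\Theta-\Gamma\Gamma^*+2m_-,\qquad B_2:=\Theta^\top.$$
The operators $B_1$ and $B_2$ are bounded, self-adjoint and norm continuous in $\tau$. The solutions of $i\dot V=B_1V$ and $i\dot W=WB_2$ with $V(0)=W(0)=\mathrm{Id}$ are unitary, and $\Gamma(\tau)=V(\tau)\Gamma(0)W(\tau)$. Hence the trace norm $\|\Gamma\|_{\rm tr}$ is conserved.

The trace norm dominates the $\ell^1$ norm of each diagonal of a matrix, and is dominated by the $\ell^1$ norm of all its entries. Therefore
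$$\sum_{p\ge1}|u_p(\tau)|=\sum_{j\ge0}\big(|\Gamma_{jj}(\tau)|+|\Gamma_{j,j+1}(\tau)|\big)\le2\|\Gamma(0)\|_{\rm tr}\le2\sum_{p\ge1}p\,|u_p(0)|,$$
and the right side is $O(\|u(0)\|_{H^2})$.
\end{proof}

\section{The main results}
\subsection{Modified scattering}
The next statement is symmetric in the two equations.

\begin{proposition}\label{compare}
Let $F\in C(I;\Sigma)$ solve one of the equations \eqref{P}, \eqref{R}, and satisfy \eqref{BA}. If $\eta$ is small enough, depending only on $N$, then the other equation has a solution $F^\sharp\in C(I;S)$ with
\begin{equation}\label{close}
\|F^\sharp(t)-F(t)\|_{Z_t}\lesssim\eta^3t^{-2\delta},\qquad t\in I.
\end{equation}
If $I=[1,T]$, then $F^\sharp(T)=F(T)$. If $F$ is odd, so is $F^\sharp$.
\end{proposition}

\begin{proof}
Let $T=\sup I\le\infty$. Let $\cT^t$ be the vector field of the equation solved by $F$, and $\cT_\sharp^t$ that of the other equation. We look for $F^\sharp=F+K$, where $K$ is a fixed point of
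$$\Phi(K)(t):=i\int_t^T\big(\cT_\sharp^\sigma[F+K]-\cT^\sigma[F]\big)\,d\sigma.$$
We work in the complete metric space of those $K\in C(I;S)$ for which
$$\|K\|_X:=\sup_{t\in I}t^{2\delta}\|K(t)\|_{Z_t}\le\eta.$$
By \eqref{source}, the integral defining $\Phi(0)$ converges in $S$ (as an improper integral if $T=\infty$), and $\|\Phi(0)\|_X\lesssim\eta^3$. By Lemma~\ref{trilinear} and \eqref{monotone},
\begin{align*}
\|\Phi(K)(t)-\Phi(K')(t)\|_{Z_t}&\lesssim\eta^2\|K-K'\|_X\int_t^\infty\Big(\frac\sigma t\Big)^\delta\sigma^{-1-2\delta}\,d\sigma\\
&\lesssim\eta^2t^{-2\delta}\|K-K'\|_X.
\end{align*}
For small $\eta$, the map $\Phi$ is thus a contraction of this space, and its fixed point satisfies $\|K\|_X\lesssim\eta^3$. Differentiating gives $i\partial_t(F+K)=\cT_\sharp^t[F+K]$. If $F$ is odd, so are the iterates $\Phi^n(0)$ and their limit.
\end{proof}

On finite intervals, this comparison transfers Proposition~\ref{Wiener} to the full equation.

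\begin{proposition}\label{global}
Let $F$ solve \eqref{P} or \eqref{R}, with $\varepsilon:=\|F(1)\|_\Sigma$ small enough. Then $F\in C([1,\infty);\Sigma)$, and $\|F(t)\|_{Z_t}\lesssim\varepsilon$ for all $t\ge1$.
\end{proposition}

\begin{proof}
We may assume $\varepsilon>0$. Suppose that \eqref{BA} holds on $[1,T]$ for some small $\eta\ge\varepsilon$. Integrating the first bound in \eqref{slow} gives
$$T^{-\delta}\|F(T)\|_S\lesssim\varepsilon+\eta^3.$$
Next, \eqref{R} has a solution $\widetilde F$ on $[1,T]$ with $\widetilde F(T)=F(T)$ and $\|\widetilde F(1)\|_S\lesssim\varepsilon+\eta^3$. Indeed, take $\widetilde F=F$ if $F$ solves \eqref{R}, and $\widetilde F=F^\sharp$ otherwise. Proposition~\ref{Wiener} then gives $\|F(T)\|_Z\lesssim\varepsilon+\eta^3$. Altogether,
$$\|F(T)\|_{Z_T}\le C_0(\varepsilon+\eta^3),$$
where $C_0\ge1$ depends only on $N$. This also holds for $T=1$.

Choose $\eta=4C_0\varepsilon$, with $\varepsilon$ so small that $\eta$ is admissible above and $\eta^3\le\varepsilon$. Then the right side is at most $\eta/2$. By continuity, \eqref{BA} holds on the whole life span of $F$ in $\Sigma$. By \eqref{slow}, this life span is infinite.
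\end{proof}

\begin{proof}[Proof of Theorem~\ref{MS}]
The local theory gives a solution $F$ of \eqref{P} on $[0,1]$ with $F(0)=U_0$ and $\|F(1)\|_\Sigma\le2\|U_0\|_\Sigma$. By Proposition~\ref{global}, it is global and satisfies \eqref{BA} on $[1,\infty)$ with $\eta\lesssim\|U_0\|_\Sigma$. Take $U=\e^{it\cA}F$ and $G(\pi\ln t)=F^\sharp(t)$. Since $\|\cdot\|_S\le t^\delta\|\cdot\|_{Z_t}$, the estimate follows from \eqref{close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MWO}]
By Proposition~\ref{global}, the solution $F(t)=G(\pi\ln t)$ of \eqref{R} with $F(1)=G_0$ is global and satisfies \eqref{BA} with $\eta\lesssim\|G_0\|_\Sigma$. Then $F^\sharp$ solves \eqref{P} on $[1,\infty)$, and $\|F^\sharp(1)\|_S\lesssim\|G_0\|_\Sigma$. Extend it to $[0,1]$ by the local theory, take $U=\e^{it\cA}F^\sharp$, and use \eqref{close}.
\end{proof}

\subsection{Large time Sobolev unboundedness}
We use two facts.

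First, let $G_0$ be an odd Schwartz function, and apply Theorem~\ref{MWO} to $\rho G_0$, for small $\rho>0$, with $k=2$ and with $2N+8$ in place of $N$. By \eqref{emb4}, the resulting solution satisfies
\begin{equation}\label{Splus}
\|U(0)\|_{S^+}\lesssim\|U(0)\|_{H^{2N+8}}+\|x^2U(0)\|_{L^2}=O(\rho).
\end{equation}
Since $\e^{it\cA}$ is unitary on $L^2_xH^s_y$, it also satisfies, for $s\le N$,
\begin{equation}\label{transfer}
\|U(t)\|_{L^2_xH^s_y}=\|G(\pi\ln t)\|_{L^2_xH^s_y}+o(1)\qquad(t\to+\infty).
\end{equation}

Second, if $v$ solves \eqref{Szego} and $a>0$, then so does $a\,\e^{iy}v(a^2\tau,2y)$, because $2n+1\ge0$ if and only if $n\ge0$. This function is odd and has only positive modes. By \eqref{gauge}, it solves the resonant system at a fixed frequency $\xi$.

\begin{proof}[Proof of Theorem~\ref{Growth}]
Let $\chi\in C_c^\infty((-\frac12,\frac12))$ be equal to $1$ on $[-\frac14,\frac14]$. Put $a_n=\rho\,\e^{-n}$ and $\alpha_n=\e^{-n^2}$, and take as initial datum for \eqref{RS}
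$$\widehat G(0,\xi,y):=\sum_{n\ge1}a_n\,\chi(\xi-n)\big(\e^{3iy}+\alpha_n\e^{iy}\big).$$
This is $\rho$ times a fixed odd Schwartz function. By \eqref{Splus}, for small $\rho$ the corresponding $U(0)$ is odd and $\|U(0)\|_{S^+}\le\varepsilon$. By uniqueness at fixed $\xi$,
$$\widehat G(\tau,\xi,y)=a_n\,\e^{iy}\,v^{\alpha_n}(a_n^2\tau,2y)\qquad\text{for }|\xi-n|\le\tfrac14.$$
The times $\tau_n:=a_n^{-2}\tau_{\alpha_n}$ tend to $+\infty$. For every $s>\frac12$, Lemma~\ref{explicit} gives
$$\|G(\tau_n)\|_{L^2_xH^s_y}\gtrsim a_n\alpha_n^{1-2s}=\rho\,\e^{(2s-1)n^2-n}\longrightarrow\infty.$$
By \eqref{transfer}, $\|U(\e^{\tau_n/\pi})\|_{L^2_xH^s_y}\to\infty$ for $\frac12<s\le N$, and hence for all $s>\frac12$.
\end{proof}

If one admits Theorem~\ref{GG}, one also recovers the rate of \cite[Corollary 5.1]{Xu}, by the argument given there.

\begin{corollary}\label{rate}
In Theorem~\ref{Growth}, the datum can be chosen so that
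$$\limsup_{t\to+\infty}\,(\ln t)^{-L}\|U(t)\|_{L^2_xH^s_y}=\infty\qquad\text{for all }s>\tfrac12,\ L\ge0.$$
\end{corollary}

\begin{proof}
With $v$ and $\tau_n$ as in Theorem~\ref{GG}, take $\widehat G(0,\xi,y)=\rho\chi(\xi)\e^{iy}v(0,2y)$. Then $\widehat G(\tau,\xi,y)=\rho\,\e^{iy}v(\rho^2\tau,2y)$ for $|\xi|\le\frac14$. Use \eqref{Splus}, and \eqref{transfer} at the times $t=\exp(\tau_n/(\pi\rho^2))$.
\end{proof}

\section{Appendix}
This section is not used in the proofs. It justifies Remark~\ref{formulation}. Let $\phi\in C_c^\infty(\R)$ be real, small and not identically zero. By \eqref{gauge},
$$\widehat G(\tau,\xi,y)=\phi(\xi)\,\e^{-3i\phi(\xi)^2\tau}\,(\e^{iy}+\e^{-iy})$$
solves \eqref{RS}. Let $U=\e^{it\cA}F$ be the corresponding solution of \eqref{WS}. By \eqref{Splus}, $U(0)$ is odd and small in $S^+$.

\smallskip
\noindent{\bf 1. The phases in \eqref{gauge} cannot be omitted.}
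Suppose that $H$ solves the two Szeg\H{o} equations without these phases, and that $\|F(t)-H(\pi\ln t)\|_S\to0$. Fix $\xi$ with $\phi=\phi(\xi)\ne0$. By \eqref{emb1}, $\widehat H(\tau,\xi)-\widehat G(\tau,\xi)\to0$ in $H^2(\T)$. So the mode $h(\tau)=\widehat H_1(\tau,\xi)$ satisfies both
$$h=\phi\,\e^{-3i\phi^2\tau}+o(1)\qquad\text{and}\qquad i\dot h=\phi^2h+o(1).$$
Over a time $\pi/(2\phi^2)$, the first relation multiplies $h$ by $i+o(1)$ and the second by $-i+o(1)$. This is a contradiction.

\smallskip
\noindent{\bf 2. The weight must act on the profiles.}
Let $K(t)=F(t)-G(\pi\ln t)$. Then
$$x\big(U-\e^{it\cA}G(\pi\ln t)\big)=\e^{it\cA}(xK-2it\partial_xK),\qquad\|xK\|_{L^2}\to0.$$
By Lemmas~\ref{trilinear} and \ref{remainder}, together with \eqref{slow} and \eqref{close}, we have $t\cN^t[F]-\pi\cQ^t[G(\pi\ln t)]\to0$ in $S$. Since $G$ has no mode $p=3$, this gives
$$it\,\partial_t\widehat K_3=\pi\,\e^{2it}\phi^3\e^{-3i\pi\phi^2\ln t}+o(1)\qquad\text{in }L^2(\la\xi\ra^2d\xi).$$
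Integrating over $[t,t+1]$ shows that $t\|\partial_xK_3(t+1)-\partial_xK_3(t)\|_{L^2}$ has a positive limit. Hence $t\|\partial_xK\|_{L^2}$ does not tend to zero, and neither does $\|x(U-\e^{it\cA}G(\pi\ln t))\|_{L^2}$.

\end{document}
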